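# Very short Kloosterman sums over smooth numbers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives an elementary way of bounding exponential sums with reciprocals whose length is far below $\exp((\log q)^{2/3})$, where $q$ is the modulus. We write $e(t)=e^{2\pi it}$, $\overline n$ for the inverse of $n$ modulo $q$, and $P(n)$ for the largest prime factor of $n$. The number of $n\le N$ with $P(n)\le y$ is denoted by $\Psi(N,y)$.

**Theorem 1.** *Fix $0<\epsilon\le 1$. There are positive constants $c$ and $C$, depending only on $\epsilon$, such that the following holds for every large integer $q$. Let $(a,q)=1$, let $2\le y\le N\le q$, and suppose that $u=\log N/\log y$ satisfies*
$$
u\ge C\log\log q,\qquad y\ge (u\log q)^{1+\epsilon}. \tag{1}
$$
*Then for every completely multiplicative function $f$ with $|f|\le 1$,*
$$
\Big|\sum_{\substack{n\le N,\ P(n)\le y\\ (n,q)=1}} f(n)\,e\Big(\frac{a\overline n}{q}\Big)\Big|\le \Psi(N,y)\,e^{-cu}.
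$$
*The same bound holds for $\sum_{n\le N,\,P(n)\le y}f(n)e(x/n)$ when $x\ge N^3$ is a large real number and (1) holds with $x$ in place of $q$.*

For example, take $y=(\log q)^3$. We then save $\exp(-c\log N/\log\log q)$, for every modulus, throughout the range $\exp(C(\log\log q)^2)\le N\le q$.

Weil's bound gives cancellation in incomplete Kloosterman sums of length beyond $\sqrt q$. A.A. Karatsuba [10, 11] was the first to treat much shorter sums to a general modulus, by means of bilinear forms. His method was developed by M.A. Korolev [12] and by J. Bourgain and M.Z. Garaev [2, 3]. For a bilinear sum of total length $N$, it saves at best a factor of the shape
$$
\exp\Big(-c\,\frac{(\log N)^3}{(\log q)^2}\Big) \tag{2}
$$
(see Theorem 8 of [2]), and so it stops at $N=\exp((\log q)^{2/3})$. Vinogradov's method gives a saving of the same shape for powerful moduli [13]. Sums over smooth numbers were studied by Z. Qin and T. Zhang [16], and by S. Drappeau and I.E. Shparlinski [4]. The bounds of [4], for prime $q$, require $N>\sqrt q$.

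The condition on $y$ in Theorem 1 is essentially sharp. Suppose that $q>N$ is prime and $y\le(\log q)/(4u)$. Then $a=\prod_{p\le y}p^{\lfloor \log N/\log p\rfloor}$ is at most $N^{\pi(y)}\le\sqrt q$, and it is divisible by every $n$ in our sum. With $f=1$, every term therefore equals $1+O(q^{-1/2})$. Thus, when $C\log\log q\le u\le(\log q)^{o(1)}$, cancellation that is uniform in $a$ begins exactly at $y=(\log q)^{1+o(1)}$. Related lower bounds for sums over intervals are due to Garaev and Shparlinski [8].

To prove Theorem 1 we factor $n=m\ell b$. Reciprocity turns the phase into $k/(\ell b)$, up to a unit, where the integer $k$ depends only on $m$. We let $b$ vary only over the divisors of a single number $s$, and fix $k$ modulo $s$. The sum over $b$ then becomes a trigonometric polynomial
$$
R(z)=\sum_{b\mid s}\gamma(b)\,e\Big(\frac{z\,(s/b)}{\ell}\Big),
$$
evaluated at $z=\lfloor k/s\rfloor$. The mean square of $R$ modulo $\ell$ is small compared with the square of its length. A large Kloosterman sum would therefore force the integers $z$ to crowd into the few residue classes where $R$ is large. Distinct integers below $q$ cannot do this for many $\ell$, since their differences have few prime factors.

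This last count is the one behind P.X. Gallagher's larger sieve [7]. A similar count, for fractions $h/\ell$ with $h$ running over an interval, appears in [1]. Writing unit fractions over a common denominator with many divisors is a familiar device in the theory of Egyptian fractions (see [18]).

If we are free to choose the integers $n$, we may take $s$ to be a product of the smallest primes. This leads to results in Diophantine approximation. Let $\|t\|$ be the distance from $t$ to the nearest integer, and put
$$
\beta=\log\frac{1+\sqrt5}{2}=0.4812\ldots.
$$

**Theorem 2.** *Fix $0<\epsilon<\beta$, let $N$ be large, and let $x\ge N^2$ be real. Put*
$$
\eta=(\log x)\exp\Big(-(\beta-\epsilon)\frac{\log N}{\log\log N}\Big).
$$
*For every real $\alpha$ there is an integer $n\in(N,2N]$ with $\|x/n-\alpha\|\le\eta$. In particular, the interval $[x-4\eta N,x]$ contains a multiple of some integer in $(N,2N]$.*

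The fractional parts of $x/n$ were studied by B. Saffari and R.C. Vaughan [17]. Vinogradov's method (see [19]) yields Theorem 2 with $\eta$ of the size (2), where $x$ replaces $q$. The bilinear estimate in Theorem 14 of [2] has a saving of the same shape. Our bound is smaller than (2) once $\log x/\log N$ exceeds a large multiple of $\sqrt{\log\log N}$. It remains non-trivial down to $N=\exp(3\log\log x\,\log\log\log x)$. Some dependence on $x$ is unavoidable, as the example $x=\lfloor 2N\rfloor!$ shows.

There is a companion result for inverses modulo $q$. Let $\omega(q)$ denote the number of distinct prime factors of $q$.

**Theorem 3.** *Fix $0<\epsilon<\beta$, let $N$ be large, and let $q\ge N$ and $(a,q)=1$. For every real $\alpha$ there is an integer $n\in(N,2N]$, coprime to $q$, with*
$$
\Big\|\frac{a\overline n}{q}-\alpha\Big\|\le(\log q)\exp\Big(-(\beta-\epsilon)\frac{\log N}{\log(\log N+\omega(q))}\Big).
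$$

For prime $q$ this is as strong as Theorem 2. Inequalities of this kind go back to Karatsuba [10]; see also Korolev [14] for the range $N=q^{\epsilon}$.

One expects a saving of a fixed power of $N$ in Theorems 2 and 3, and in Theorem 1 with $y=(\log q)^3$. We do not prove this. Our saving comes from the number of divisors of an integer $s\le N$, and that number is at most $\exp(O(\log N/\log\log N))$. For the same reason, the older estimates remain stronger when $N$ is a fixed power of the modulus.

## 2. Sums over smooth numbers: Proof of Theorem 1

We treat the two kinds of sums together. Say that $\theta$ is a *phase of type $(N,X)$* if either
$$
\theta(n)=\frac{a\overline n}{q},\quad (a,q)=1,\quad N\le q\le X,
\qquad\text{or}\qquad
\theta(n)=\frac xn,\quad N^2\le x\le X.
$$
In the second case we set $q=1$. In both cases $\theta(n)$ is defined modulo $1$ for $(n,q)=1$. Throughout we write $L=\log X$.

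All three theorems rest on the following inequality.

**Proposition 2.1.** *Let $\theta$ be a phase of type $(N,X)$, and let $s$ and $K$ be positive integers. Let $m$, $\ell$, $j$, $b$ be random positive integers such that $m$, $\ell$ and the pair $(j,b)$ are independent, and*
$$
m\le N,\qquad \ell\le A,\qquad j\le K,\qquad b\mid s,\qquad (m\ell b,q)=1.
$$
*Suppose that $m$ takes no value with probability exceeding $1/M$. Put*
$$
\rho(Y)=\max_{1\le v\le Y}{\mathbb P}(\ell\mid v),\qquad \kappa={\mathbb P}(j/b=j'/b'),
$$
*where $(j',b')$ is an independent copy of $(j,b)$. Then for every function $w$ with $|w|\le1$,*
$$
{\mathbb E}_{\ell,j,b}\big|{\mathbb E}_m\, w(m)e(j\theta(m\ell b))\big|
\le\Big(A\Big(\rho(X)+\frac sM\Big)\big(\kappa+\rho(Ks)\big)\Big)^{1/2}+2\pi K\,{\mathbb E}\frac1{\ell b}.
$$

*Proof.* We first find integers $k(m)\in[0,X]$, distinct for distinct values of $m$, and an integer $g$ coprime to all values of $\ell b$, such that
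$$
\Big\|\theta(m\ell b)-\frac{g\,k(m)}{\ell b}\Big\|\le\frac1{\ell b}. \tag{3}
$$
If $\theta(n)=x/n$, take $g=1$ and $k(m)=\lfloor x/m\rfloor$. These integers are distinct because $m\le\sqrt x$.

If $\theta(n)=a\overline n/q$, let $k(m)$ be the residue of $a\overline m$ in $[0,q)$. These residues are distinct because $m\le q$. Choose $g$ with $gq\equiv-1$ modulo every value $d$ of $\ell b$. Then $\overline d/q\equiv g/d+1/(dq)\pmod 1$, and multiplying by $k(m)$ gives (3).

Put $h=js/b$, which is an integer in $[1,Ks]$. By (3), at the cost of the last term in the Proposition, we may replace the quantity to be bounded by
$$
\Sigma={\mathbb E}_{\ell,h}\Big|{\mathbb E}_m\,w(m)\,e\Big(\frac{g\,k(m)h}{s\ell}\Big)\Big|
={\mathbb E}_{\ell,h}\,\gamma(\ell,h)\,{\mathbb E}_m\,w(m)\,e\Big(\frac{g\,k(m)h}{s\ell}\Big),
$$
where the $\gamma(\ell,h)$ are suitable complex numbers of modulus $1$.

Write $k(m)=r(m)+s\,z(m)$ with $0\le r(m)<s$, and define
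$$
R_{\ell,r}(z)={\mathbb E}_h\,\gamma(\ell,h)\,e\Big(\frac{grh}{s\ell}\Big)e\Big(\frac{gzh}{\ell}\Big).
$$
This depends only on $z$ modulo $\ell$. Let $\mu(r)$ be the probability that $r(m)=r$. For a given value of $\ell$, let $\mu_\ell(r,z)$ be the probability that $r(m)=r$ and $z(m)\equiv z\pmod \ell$. Below we sum only over those $r$ with $\mu(r)>0$. We have
$$
\Sigma\le{\mathbb E}_\ell\sum_r\sum_{z\bmod\ell}\mu_\ell(r,z)|R_{\ell,r}(z)|,
$$
and so Cauchy's inequality gives
$$
\Sigma^2\le\Big({\mathbb E}_\ell\sum_r\frac1{\mu(r)}\sum_{z\bmod\ell}\mu_\ell(r,z)^2\Big)
\Big({\mathbb E}_\ell\sum_r\mu(r)\sum_{z\bmod\ell}|R_{\ell,r}(z)|^2\Big). \tag{4}
$$

Let $m'$ be an independent copy of $m$. Then $\sum_z\mu_\ell(r,z)^2$ is the probability that $r(m)=r(m')=r$ and $\ell\mid z(m)-z(m')$. The pairs with $m=m'$ contribute at most $\mu(r)/M$. For the other pairs, $z(m)-z(m')$ is a non-zero integer of size at most $X$. On average over $\ell$, these pairs therefore contribute at most $\rho(X)\mu(r)^2$. Since there are at most $s$ values of $r$, the first factor in (4) is at most $s/M+\rho(X)$.

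Next let $h'$ be an independent copy of $h$. As $(g,\ell)=1$, orthogonality gives
$$
\sum_{z\bmod \ell}|R_{\ell,r}(z)|^2\le \ell\;{\mathbb P}_{h,h'}(h\equiv h'\bmod\ell).
$$
The event $h=h'$ has probability $\kappa$, and otherwise $1\le|h-h'|\le Ks$. Hence the second factor in (4) is at most $A(\kappa+\rho(Ks))$. The Proposition follows. $\square$

We apply this to a multilinear sum over primes, and gain a constant factor for each variable.

**Theorem 2.2.** *Fix $0<\delta\le\frac12$, let $X$ be large, and let $\theta$ be a phase of type $(N,X)$. Let $J\ge4\log L$ be an integer, and let $y$ and $Z$ satisfy*
$$
y^{12J}\le N,\qquad y^{3/4}\le Z\le y,\qquad Z\ge(12JL)^{1+\delta}.
$$
*Let $Y_1,\dots,Y_{12J}\in[Z,y]$, and let $p_1,\dots,p_{12J}$ be independent random primes not dividing $q$. Suppose that $p_i\in(Y_i/2,Y_i]$, and that $p_i$ takes no value with probability exceeding $8(\log Y_i)/Y_i$. Then for any functions $f_i$ with $|f_i|\le1$,*
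$$
\big|{\mathbb E}\,f_1(p_1)\cdots f_{12J}(p_{12J})\,e(\theta(p_1\cdots p_{12J}))\big|\le3e^{-\delta J/32}.
$$

*Proof.* Since $12J\le\log N\le L$, we have $12J\le\sqrt Z$. A given integer is the product of at most $t!$ ordered $t$-tuples of primes. Hence a product of any $t$ of the $p_i$ takes a given value with probability at most
$$
t!\,\Big(\frac{8\log Z}{Z}\Big)^t\le\Big(\frac{8\log Z}{\sqrt Z}\Big)^t\le Z^{-2t/5}\le y^{-3t/10}. \tag{5}
$$

Put $D=\lfloor J/(4\log L)\rfloor$, so that
$$
J/8\le D\log L\le J/4. \tag{6}
$$
Let $b=p_1\cdots p_J$. Let $\ell$ be the product of the next $D$ primes, and let $m$ be the product of the remaining ones. Let $w(m)$ be the conditional expectation, given $m$, of the product of the $f_i(p_i)$ over this last group. The quantity in the Theorem is then at most
$$
{\mathbb E}_{\ell,b}\big|{\mathbb E}_m\,w(m)e(\theta(m\ell b))\big|. \tag{7}
$$

We now generate $b$ in two steps. First choose $p_1,\dots,p_J$ together with independent copies $p_1',\dots,p_J'$, and put $s=\prod_{i\le J}p_ip_i'\le y^{2J}$. Then, for each $i\le J$, select $p_i$ or $p_i'$ by tossing a fair coin, and let $b$ be the product of the selected primes. This does not change the law of $b$.

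Conditionally on the first step, $b$ is a random divisor of the fixed number $s$. We may therefore apply Proposition 2.1 with $j=K=1$. It remains to estimate the parameters.

If two sequences of coin tosses differ in $t$ places, then they give the same $b$ only if two independent products of $t$ primes agree. By (5), the average of $\kappa$ over the first step is thus at most
$$
2^{-J}\sum_{t=0}^J\binom Jt y^{-3t/10}=\Big(\frac{1+y^{-3/10}}2\Big)^J\le e^{-J/2}. \tag{8}
$$

Let $A\le y^J$ be the product of the $D$ numbers $Y_i$ attached to $\ell$. The integer $m\le N$ is a product of at least $10J$ primes. By (5) we may take $M=y^{3J}$, and then $M\ge As$.

An integer $v\le Y$ has at most $\log Y/\log(Y_i/2)$ prime factors exceeding $Y_i/2$. Therefore $\rho(Y)\le(16\log Y)^D/A$, and it follows that
$$
A\Big(\rho(X)+\frac sM\Big)\le(17L)^D,\qquad \rho(s)\le\Big(\frac{32J\log y}{Z}\Big)^D. \tag{9}
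$$

By (6) we have $(17L)^D\le L^{3D/2}\le e^{3J/8}$. Moreover $JL\le Z^{1-2\delta/3}$, $\log y\le\frac43\log Z$ and $Z\ge L$, so that
$$
(17L)^D\Big(\frac{32J\log y}{Z}\Big)^D\le Z^{-\delta D/2}\le e^{-\delta J/16}.
$$
Insert (9) in Proposition 2.1, and average over the first step using (8) and Cauchy's inequality. We find that (7) is at most
$$
\big(e^{-J/8}+e^{-\delta J/16}\big)^{1/2}+2\pi(Z/2)^{-J}\le3e^{-\delta J/32}. \qquad\square
$$

*Proof of Theorem 1.* Let $X=q$ or $X=x$, and let $\theta$ be the corresponding phase. Put $F(n)=f(n)e(\theta(n))$ if $(n,q)=1$, and $F(n)=0$ otherwise. Denote the sum in the Theorem by $S$. Implied constants may depend on $\epsilon$.

Define $\sigma>0$ and $\zeta(\sigma,y)$ by
$$
\sum_{p\le y}\frac{\log p}{p^\sigma-1}=\log N,\qquad \zeta(\sigma,y)=\prod_{p\le y}(1-p^{-\sigma})^{-1}. \tag{10}
$$
The sum here decreases with $\sigma$. It equals $\log y+O(1)$ at $\sigma=1$, and it is $\gg y^{2/3}$ at $\sigma=\frac13$. On the other hand $u$ is large, and $y\ge u\log N$ gives $\log N\le\sqrt{y\log y}$. Hence $\frac13\le\sigma\le1$.

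Theorem 1 of A. Hildebrand and G. Tenenbaum [9] states that, uniformly for $N\ge y\ge2$,
$$
\Psi(N,y)=\frac{N^\sigma\zeta(\sigma,y)}{\sigma\sqrt{2\pi\phi_2}}\Big(1+O\Big(\frac1u+\frac{\log y}y\Big)\Big),
\qquad \phi_2=\sum_{p\le y}\frac{p^\sigma(\log p)^2}{(p^\sigma-1)^2}.
$$
By (10) we have $\phi_2\ll\log y\log N$. Since $u$ and $y$ are large, we obtain
$$
N^\sigma\zeta(\sigma,y)\ll\Psi(N,y)\log N. \tag{11}
$$

Let $n$ be a random $y$-smooth integer, taking each value $v$ with probability $v^{-\sigma}/\zeta(\sigma,y)$. Then
$$
S=\zeta(\sigma,y)\,{\mathbb E}\,F(n)\,n^\sigma\,1_{n\le N}. \tag{12}
$$
As in [15], we may realize $n$ as $\prod_{p\le y}\prod_{i\ge1}p^{i\xi_{p,i}}$, where the $\xi_{p,i}$ are independent Poisson variables with means $p^{-i\sigma}/i$. Indeed, the exponent of $p$ then has the required generating function
$$
\exp\Big(\sum_{i\ge1}\frac{(z^i-1)p^{-i\sigma}}i\Big)=\frac{1-p^{-\sigma}}{1-zp^{-\sigma}}.
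$$

Put $\delta=\epsilon/2$ and $Z=y^{1-\epsilon/4}$. Then $Z\ge y^{3/4}$, and (1) gives $Z\ge(uL)^{1+\delta}$. By a *block* we mean an interval $(Y/2,Y]$ with $Y=y/2^i\ge Z$ for some integer $i\ge0$. The blocks cover $(Z,y]$. Let $\mathcal P$ be the set of primes that lie in a block and do not divide $q$.

A block contains $\sim Y/(2\log Y)$ primes, and at most $L/\log(Y/2)=o(Y/\log Y)$ of them divide $q$. Thus it contains at least $Y/(4\log Y)$ members of $\mathcal P$. Also, $p^{-\sigma}$ varies by a factor of at most $2$ within a block.

We claim that
$$
\lambda:=\sum_{p\in\mathcal P}p^{-\sigma}\ge c_1u \tag{13}
$$
for some $c_1=c_1(\epsilon)\in(0,1]$. Since $p^{1-\sigma}$ is non-decreasing, Mertens' estimate gives
$$
\sum_{p\le Z}\frac{\log p}{p^\sigma}\le Z^{1-\sigma}(\log y+O(1)),\qquad
\sum_{Z<p\le y}\frac{\log p}{p^\sigma}\ge Z^{1-\sigma}\Big(\frac\epsilon4\log y+O(1)\Big).
$$
By (10), and because $\sigma\ge\frac13$, these two sums together are $\gg\log N$. Hence the second sum alone is $\gg\log N$, and so $\sum_{Z<p\le y}p^{-\sigma}\gg u$. In each block, discarding the divisors of $q$ costs at most a constant factor. This proves (13).

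The variables $\xi_{p,1}$ with $p\in\mathcal P$ may be generated as follows. Choose a Poisson variable $\nu$ with mean $\lambda$. Then choose $p_1,\dots,p_\nu$ independently from $\mathcal P$, with probabilities $p^{-\sigma}/\lambda$, and let $\xi_{p,1}$ count the occurrences of $p$.

Put $J=\lfloor c_1u/24\rfloor$. Then $12J\le\min(u,\lambda/2)$, and $J\ge4\log L$ if $C$ is large. By Chernoff's bound, the event $\nu<12J$ has probability at most $e^{-\lambda/8}$. Its contribution to the expectation in (12) is therefore at most $N^\sigma e^{-c_1u/8}$.

When $\nu\ge12J$, write $n=n_0\,p_1\cdots p_{12J}$. Condition on $\nu$, on $n_0$, and on the blocks containing $p_1,\dots,p_{12J}$. These primes remain independent, and they satisfy the hypotheses of Theorem 2.2. We may assume that $n_0\le N$ and $(n_0,q)=1$, since otherwise there is no contribution. Then $v\mapsto\theta(n_0v)$ is a phase of type $(N,X)$; in the real case this uses $x\ge N^3$. Theorem 2.2 with $f_i(p)=f(p)p^{-it}$ bounds the conditional expectation by
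$$
|{\mathbb E}\,F(n)n^{-it}|\le3e^{-\delta J/32}\qquad\text{for all real }t. \tag{14}
$$

It remains to insert the cut-off. Put $N'=\lfloor N\rfloor+\frac12$. Let $W(v)$ be the continuous function that vanishes for $v\le0$, equals $e^{-\sigma v}$ for $v\ge1/(2N')$, and is linear in between. For every positive integer $n$,
$$
n^\sigma1_{n\le N}=(N')^\sigma\, W\Big(\log\frac{N'}n\Big)=\frac{(N')^\sigma}{2\pi}\int_{-\infty}^\infty\widehat W(t)\Big(\frac{N'}n\Big)^{it}dt,
$$
where $\widehat W(t)=\int W(v)e^{-itv}dv$. Both $W$ and $W'$ have bounded $L^1$ norm, and $W'$ has total variation $O(N)$. Thus $\widehat W(t)\ll\min(1,|t|^{-1},Nt^{-2})$, and $\int|\widehat W(t)|\,dt\ll\log N$.

Combining this with (11), (12) and (14), we conclude that
$$
S\ll\Psi(N,y)(\log N)^2\big(e^{-c_1u/8}+e^{-\delta J/32}\big).
$$
Finally $(\log N)^2\le L^2\le e^{2u/C}$. The Theorem follows on taking $C$ large and $c$ small. $\square$

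## 3. The fractional parts of $x/n$: Proof of Theorem 2

We detect a point near $\alpha$ by weighting with an extremal polynomial of L. Fejér [5]. The resulting criterion is of a standard type.

**Lemma 3.1.** *Let $0<\eta<\frac12$ and $K=\lceil1/\eta\rceil$. Suppose that a real random variable $t$ always satisfies $\|t-\alpha\|>\eta$. Then*
$$
\sum_{j=1}^K|{\mathbb E}\,e(jt)|\ge\frac18.
$$

*Proof.* Let $V(v)=\sum_{j=1}^Kr_je(jv)$, where $r_j$ is proportional to $\sin(\pi j/(K+1))$ and $\sum r_j^2=1$. With $r_0=r_{K+1}=0$ we have $r_{j-1}+r_{j+1}=2r_j\cos(\pi/(K+1))$. Hence
$$
\int_0^1|V(v)|^2\cos2\pi v\,dv=\cos\frac\pi{K+1}\ge\cos\pi\eta.
$$
Put $G(v)=(\cos2\pi v-\cos2\pi\eta)|V(v)|^2$. This is a trigonometric polynomial of degree $K$, and $G(v)\le0$ when $\|v\|>\eta$. Its mean value $G_0$ satisfies
$$
G_0\ge\cos\pi\eta-\cos2\pi\eta\ge\tfrac12(1-\cos2\pi\eta)>0.
$$
Each Fourier coefficient of $G$ therefore has modulus at most
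$$
\int_0^1|G|\le2\int_0^1\max(G,0)\le2(1-\cos2\pi\eta)\le4G_0.
$$
It follows that $0\ge{\mathbb E}\,G(t-\alpha)\ge G_0\big(1-8\sum_{j\le K}|{\mathbb E}\,e(jt)|\big)$. $\square$

*Proof of Theorem 2.* The phase $\theta(n)=x/n$ is of type $(N,x)$. Write $L=\log x$ and $T=\log N/\log\log N$. Both assertions are trivial if $\eta\ge\frac12$, so we suppose that $\eta<\frac12$. With $K=\lceil1/\eta\rceil$ we then have
$$
KL\le2e^{(\beta-\epsilon)T}=N^{o(1)}. \tag{15}
$$

Put $\tau=e^{-2\beta}$. Then $1-\tau=e^{-\beta}$, and so
$$
-\tau\log\tau-(1-\tau)\log(1-\tau)=(1+\tau)\beta.
$$
Let $J=\lfloor(1-\epsilon)T/(1+\tau)\rfloor$, and let $s$ be the product of the first $J$ primes. The largest of these primes, say $Q$, satisfies
$$
\log Q\le(1+o(1))\frac{\log N}{T}. \tag{16}
$$

Consider the divisors of $s$ with exactly $\lfloor\tau J\rfloor$ prime factors. By Stirling's formula there are $\exp(((1-\epsilon)\beta+o(1))T)$ of them. Each is at most $Q^{\tau J}$, so they lie in $O(\log N)=e^{o(T)}$ intervals of the form $(B,\frac65B]$. Choose the interval containing the most, and let $\mathcal B$ be the set of these divisors in it. Writing $H=|\mathcal B|$, we have
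$$
H=\exp\big(((1-\epsilon)\beta+o(1))T\big),\qquad Bs\le Q^{(1+\tau)J}\le N^{1-\epsilon+o(1)}. \tag{17}
$$

Put $A=N^{\epsilon/4}$ and $M_0=6N/(5AB)$. Choose independently and uniformly at random
$$
j\in\{1,\dots,K\},\qquad b\in\mathcal B,\qquad \text{a prime }\ell\in(\tfrac56A,A],\qquad\text{a prime }m\in(M_0,\tfrac65M_0].
$$
Then $m\le N$, and $n=m\ell b$ satisfies $N<n\le(\frac65)^3N<2N$.

We apply Proposition 2.1 with $w=1$. By the prime number theorem, $\rho(Y)\ll(\log Y)/A$, and we may take $M\gg N/(AB\log N)$. By (17),
$$
A\Big(\rho(x)+\frac sM\Big)\ll L+\frac{A^2Bs\log N}{N}\ll L. \tag{18}
$$

For given $b$ and $b'$, the equation $jb'=j'b$ has at most $K(b,b')/\sqrt{bb'}$ solutions with $1\le j,j'\le K$. Thus $\kappa$ is bounded by a greatest common divisor sum of the type considered by I.S. Gál [6]. For each $b\mid s$ we have
$$
\sum_{b'\mid s}\frac{(b,b')}{\sqrt{bb'}}=\prod_{p\mid s}\Big(1+\frac1{\sqrt p}\Big)\le e^{2\sqrt J},
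$$
and so $\kappa\le e^{2\sqrt J}/(KH)$. The term $\rho(Ks)\ll(\log N)/A$ is smaller than $1/(KH)$, because $KH=N^{o(1)}$. Hence
$$
\kappa+\rho(Ks)\le\frac{e^{o(T)}}{KH}. \tag{19}
$$

Multiply the conclusion of Proposition 2.1 by $K$, and use (18) and (19). Together with (15) and (17), this gives
$$
\sum_{j=1}^K|{\mathbb E}\,e(j\theta(n))|
\ll\Big(\frac{KL\,e^{o(T)}}{H}\Big)^{1/2}+\frac{K^2}{A}
\ll\exp\Big(-\Big(\frac{\epsilon(1-\beta)}2+o(1)\Big)T\Big)+N^{-\epsilon/4+o(1)}.
$$
The right side tends to zero. By Lemma 3.1, some value of $n$ satisfies $\|x/n-\alpha\|\le\eta$.

For the second assertion take $\alpha=\eta$. The fractional part of $x/n$ is then at most $2\eta$, and therefore $x-4\eta N\le n\lfloor x/n\rfloor\le x$. $\square$

## 4. Inverses of small integers: Proof of Theorem 3

The phase $\theta(n)=a\overline n/q$ is of type $(N,q)$. We now put
$$
L=\log q,\qquad T=\frac{\log N}{\log(\log N+\omega(q))},\qquad \eta=Le^{-(\beta-\epsilon)T}.
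$$
As before we may suppose that $\eta<\frac12$, and we take $K=\lceil1/\eta\rceil$. Since $T\le\log N/\log\log N$, the estimate (15) still holds. In particular $\omega(q)\le2L=N^{o(1)}$.

The assumption $\eta<\frac12$ also gives $\log L\le T$. Therefore
$$
\log N=T\log(\log N+\omega(q))\le T\log(3L)\ll T^2.
$$
Thus $T$ tends to infinity with $N$, uniformly in $q$, and $\log N=e^{o(T)}$.

Define $\tau$ and $J$ as in Section 3, and let $s$ be the product of the first $J$ primes that do not divide $q$. The largest of them, $Q$, is at most the $(J+\omega(q))$-th prime. Since $J\le\log N$, we get
$$
\log Q\le(1+o(1))\log(\log N+\omega(q)),
$$
which is (16). The construction of $\mathcal B$ used only (16) and the relation $\log N=e^{o(T)}$. Hence we again obtain a set $\mathcal B$ satisfying (17).

Choose $j$, $b$, $\ell$ and $m$ as in Section 3, but require in addition that the primes $\ell$ and $m$ do not divide $q$. Both $A$ and $M_0$ are at least $N^{\epsilon/4}$, while $\omega(q)=N^{o(1)}$. This requirement therefore removes only a negligible proportion of the primes in the two intervals, and (18) and (19) remain valid with $q$ in place of $x$.

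Now $n=m\ell b$ lies in $(N,2N]$ and is coprime to $q$. As in Section 3, Proposition 2.1 gives
$$
\sum_{j=1}^K\Big|{\mathbb E}\,e\Big(\frac{ja\overline n}{q}\Big)\Big|=o(1).
$$
Lemma 3.1 then provides a value of $n$ with $\|a\overline n/q-\alpha\|\le\eta$. $\square$
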